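\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title[Austere hypersurfaces in $\C P^2$ and $\C H^2$]{The classification of
austere hypersurfaces\\ in complex projective and hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53B25, 53C42, 53C40, 32V40}

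\begin{abstract}
We classify the austere real hypersurfaces of the complex projective and
hyperbolic planes, with no further local or global assumption. All of them are
Levi-flat and are swept out by a totally geodesic real plane under a
one-parameter group of isometries. We also determine their congruence classes
and the complete examples.
\end{abstract}

\keywords{Complex projective plane, complex hyperbolic plane, austere, minimal
hypersurface, Levi-flat, helicoid.}

\maketitle

\section{Introduction}

A hypersurface of a Riemannian manifold is \emph{austere} if its principal
curvatures, counted with multiplicity, are placed symmetrically about zero at
each point. This strengthening of minimality goes back to the work of Harvey and
Lawson on calibrations~\cite{HL}. In an ambient space of dimension four it means
that the shape operator $S$ satisfies
\[
\tr S=0,\qquad \det S=0.
\]
In real space forms this overdetermined system has an infinite-dimensional
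family of local solutions, obtained from minimal surfaces through the Gauss
parametrization~\cite{DG}. Here we solve it in the complex space forms
$\bar M^2(c)$ of holomorphic curvature $c\neq0$, that is, in $\C P^2$ and
$\C H^2$.

Let $\xi$ be a unit normal field of a real hypersurface, $W=J\xi$ its Hopf vector
field, and $h$ the number of principal curvature spaces onto which $W$ projects
nontrivially. D\'iaz-Ramos, Dom\'inguez-V\'azquez and
Vidal-Casti\~neira~\cite{DDV} pointed out that the classification of austere
hypersurfaces in $\bar M^2(c)$ was open, and obtained it for $h\leq2$. In that
case there are only four examples: the Clifford cones of $\C P^2$ and $\C H^2$,
the bisector and the Lohnherr hypersurface. Their argument depends on $W$ lying in
the sum of two principal curvature spaces, and it leaves open the generic case
$h=3$.

To state the general answer, endow $\C^3$ with the Hermitian form
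$\pm|z_0|^2+|z_1|^2+|z_2|^2$, where $\pm$ is the sign of $c$. We view
$\bar M^2(c)$ as the set of all complex lines if $c>0$, and of the timelike ones
if $c<0$. The lines spanned by real vectors form a totally geodesic, totally real
plane $\Sigma$, which is $\R P^2$ or $\R H^2$. Let $Q$ be a real $3\times3$
matrix that is self-adjoint for the Hermitian form and is not a multiple of the
identity. We call
\[
\cH_Q=\{[e^{i\tau Q}x]:\tau\in\R,\ [x]\in\Sigma\}
\]
a \emph{helicoid}. It is an immersed hypersurface away from the fixed points of
the group $e^{i\R Q}$.

\begin{maintheorem}
A connected real hypersurface of $\bar M^2(c)$, $c\neq0$, is austere if and only
if, up to an isometry of $\bar M^2(c)$, it is contained in a helicoid.
\end{maintheorem}

Most of the work goes into showing that the two austerity equations force a third
equation of second order.

\begin{theorem}\label{th:Levi}
Every austere real hypersurface of $\bar M^2(c)$, $c\neq0$, is Levi-flat.
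\end{theorem}

Levi-flatness is a hypothesis in the closest earlier results. Bryant~\cite{Br}
classified the Levi-flat minimal hypersurfaces of $\bar M^2(c)$, so the helicoids
occur, with a different description, among his examples. Ivey~\cite{Iv} studied
the so-called stark hypersurfaces, which in $\C P^2$ are the Levi-flat austere
ones, and proved that they are foliated by real projective planes and,
orthogonally, by helices; see also~\cite{CK}. What is new here is that there are
no other austere hypersurfaces. In particular, austere and stark are equivalent
conditions in $\C P^2$.

The Main Theorem leads to an explicit list.

\begin{corollary}\label{cor:list}
Every connected austere hypersurface of $\bar M^2(c)$ is, up to congruence,
contained in $\cH_Q$ for exactly one of the following matrices $Q$. In $\C P^2$,
$Q=\diag(0,k,1)$ with $0\leq k\leq 1/2$. In $\C H^2$, $Q$ is one of
\begin{align*}
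&{\rm(i)}\ \diag(0,k,1),\quad -1\leq k\leq1,
&&{\rm(ii)}\ \begin{pmatrix}0&1&0\\-1&0&0\\0&0&k\end{pmatrix},\quad k\geq0,\\
&{\rm(iii)}\ \begin{pmatrix}-1&1&0\\-1&1&0\\0&0&k\end{pmatrix},\quad k\in\{0,\pm1\},
&&{\rm(iv)}\ \begin{pmatrix}0&0&1\\0&0&1\\-1&1&0\end{pmatrix}.
\end{align*}
\end{corollary}

The examples of~\cite{DDV} correspond to $k=0$ in $\C P^2$, to $k=0,1$ in (i),
and to $k=0$ in (iii). All the others have $h=3$ on an open dense subset. We can
also settle the global problem.

\begin{corollary}\label{cor:complete}
There is no complete immersed austere hypersurface in $\C P^2$. Up to congruence,
the connected complete ones in $\C H^2$ are the bisector and the helicoids of
types {\rm(ii)}, {\rm(iii)} and {\rm(iv)}. Each of them is properly embedded and
diffeomorphic to $\R^3$.
\end{corollary}

We use the word austere as in~\cite{DDV}. Ionel and Ivey~\cite{II} use it for a
different condition, namely that the normal bundle be special Lagrangian for the
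Stenzel metric. For hypersurfaces of $\bar M^2(4)$ their condition reads $\tr S=0$
and $\det S=-\langle SW,W\rangle$. Theorem~\ref{th:Levi} shows that austerity in
our sense implies it. We do not classify that larger class.

The paper has the following structure. Section~\ref{sec:prelim} collects the basic
equations. In Section~\ref{sec:LC} we compute the connection of an austere
hypersurface and its first compatibility condition. Section~\ref{sec:Levi}
contains the proof of Theorem~\ref{th:Levi}. The higher compatibility conditions
are unwieldy, but they are algebraic, and we show them to be inconsistent by
examining them at special complex values of the invariants. The Main Theorem is
proved in Section~\ref{sec:helicoids}, and the corollaries in
Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be a smooth, connected, immersed real hypersurface of $\bar M^2(c)$, and
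put $\varepsilon=c/4\neq0$. We write $\nabla$ and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ for the Levi-Civita connection and the
curvature of $M$, and $SX=-\bar\nabla_X\xi$. We orient $M$ locally so that the
tangential part of $JX$ is the cross product $W\times X$. Then $\bar\nabla J=0$
and the equations of Codazzi and Gauss take the form
\begin{align}
\nabla_XW&=SX\times W,\label{eq:W}\\
(\nabla_XS)Y-(\nabla_YS)X&=\varepsilon\bigl(3\langle X\times Y,W\rangle W-X\times Y\bigr),\label{eq:Codazzi}\\
R(X,Y)T&=-\bigl(SX\times SY+\varepsilon X\times Y+3\varepsilon\langle X\times Y,W\rangle W\bigr)\times T.\label{eq:Gauss}
\end{align}
By~\eqref{eq:Codazzi}, $S$ cannot vanish on an open set.

The hypersurface is \emph{Hopf} if $h=1$. It is \emph{Levi-flat} if the complex
distribution $W^\perp$ is integrable or, equivalently, if
$\tr S=\langle SW,W\rangle$. It is \emph{ruled} if, in addition, the leaves of
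$W^\perp$ are totally geodesic in $\bar M^2(c)$; in this case $h\leq2$.

Minimal hypersurfaces are real analytic, and we will use this freely. We also need
the following result.

\begin{theorem}[{\cite[Proposition~5.1 and Theorem~1.3]{DDV}}]\label{th:DDV}
No austere hypersurface of $\bar M^2(c)$ is Hopf. An austere hypersurface with
$h\leq2$ is an open part of a Clifford cone in $\C P^2$ or $\C H^2$, of a bisector
in $\C H^2$, or of a Lohnherr hypersurface in $\C H^2$. These four hypersurfaces
are ruled.
\end{theorem}

\section{Levi-Civita connection of an austere hypersurface}\label{sec:LC}

Let $M$ be austere. We use complex notation, in the style of the Newman--Penrose
formalism and of~\cite{Br}. Near a point where $S\neq0$, take a positive
orthonormal frame $e_1,e_2,e_3$ with $Se_3=0$. Let $\theta^1,\theta^2,\eta$ be the
dual coframe, and put $\theta=\theta^1+i\theta^2$. Write
$\nabla e_j=\Omega\times e_j$ with $\Omega=\sum\Omega_je_j$, and set
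$\Theta=\Omega_1+i\Omega_2$ and $\chi=\Omega_3$. Define $\psi$, $w$, $z$ by
\[
\theta\circ S=\psi\bar\theta,\qquad w=\theta(W),\qquad z=\eta(W),
\]
so that $|w|^2+z^2=1$.

A rotation of $e_1,e_2$ multiplies $\theta$ by a function of modulus one. A
function or form has \emph{weight} $n$ if it gets multiplied by the $n$-th power
of that function, and on such objects we put $\nabla=d+in\chi\wedge$. Thus
$\theta$, $\Theta$, $w$ have weight $1$, and $\psi$ has weight $2$. The first
structure equations and~\eqref{eq:W} read
\begin{gather}
\nabla\theta=i\Theta\wedge\eta,\qquad d\eta=-\im(\bar\Theta\wedge\theta),\label{eq:structure}\\
\nabla w=iz(\Theta-\psi\bar\theta),\qquad dz=\im\bigl(\bar w(\Theta-\psi\bar\theta)\bigr).\label{eq:dw}
\end{gather}

We work on a connected open set $\cU$ where $\psi zw\neq0$. For a function $f$ of
any weight we write
\[
\nabla f=f_1\theta+f_2\bar\theta+f'\eta,\qquad Df=\frac{iw}{z}f_1,\qquad
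\bar Df=-\frac{i\bar w}{z}f_2.
\]
Let $\mu=\varepsilon/\bar\psi$, and let $A$ be the coefficient of $\theta$ in
$\Theta$. The following functions have weight $0$:
\begin{gather*}
s=3z^2,\qquad g=\frac{1-s}{2},\qquad \nu=1+g=\frac32|w|^2,\qquad m=|\mu|^2,\qquad
L=\frac{\varepsilon}{m},\\
u=\frac{\mu\bar w}{w},\qquad a=\nu u=p+iq,\qquad B=A-\bar a,\qquad \rho=\im B,\qquad
C=uD\log m.
\end{gather*}
Here $p$ and $q$ are real. None of $s$, $\nu$, $m$, $L$ vanishes on $\cU$, and
\begin{equation}\label{eq:basic}
\psi=L\mu,\qquad p^2+q^2=\nu^2m,\qquad
\langle SW,W\rangle=\re(\psi\bar w^2)=\tfrac23Lp.
\end{equation}

\begin{proposition}\label{prop:LC}
On $\cU$ we have $\Theta=A\theta+g\mu\bar\theta+K\eta$, where $K=3\mu z\bar w$, and
\begin{gather}
g'=-2sq,\qquad Dg=-\nu B-(1+L)\bar a,\label{eq:g}\\
L'=-2L\rho,\qquad uDL=-LC,\label{eq:L}\\
a'=-i\bigl(aB+a^2+3(1-g^2)m\bigr),\label{eq:a}\\
Da=\nu\bigl(C+(g-1-2L)m\bigr),\qquad D\bar a=-\bar a(2B+\bar a),\label{eq:Da}\\
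B'=i\bigl(B^2+(2\bar a-a)B-\bar a\bar B-sC+\Gamma m\bigr),\label{eq:B}\\
D\bar B=-g\bar C-\nu C-\bar a(B+\bar a)+\nu(4L+1-g)m,\label{eq:DB}\\
C'=2uD\rho-i(\bar a+s\bar u)C+igu\bar C+2\nu m\rho,\label{eq:C}
\end{gather}
with $\Gamma=4g^2-2g-4-(2+4g)L$. Moreover,
\begin{equation}\label{eq:key}
2g\re B+(1+L)p=0.
\end{equation}
\end{proposition}

\begin{proof}
The $2$-form $\langle X\times Y,W\rangle$ equals
$\omega=\frac i2\bigl(z\,\theta\wedge\bar\theta+\eta\wedge(\bar w\theta-w\bar\theta)\bigr)$.
Hence~\eqref{eq:Codazzi} becomes
\[
\nabla\psi\wedge\bar\theta-i\psi\bar\Theta\wedge\eta=\varepsilon(3w\omega-i\eta\wedge\theta),\qquad
\im(\psi\bar\Theta\wedge\bar\theta)=\varepsilon\bigl(3z\omega-\tfrac i2\theta\wedge\bar\theta\bigr).
\]
Comparing coefficients gives the expression for $\Theta$ and the first two of the
formulas
\[
\mu'=-i(A+a)\mu,\quad D\bar\mu=\bar a\bar\mu,\quad
w'=isuw,\quad Dw=-Aw,\quad D\bar w=(g-L)\bar u\bar w.
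\]
The last three come from~\eqref{eq:dw}. The definition of $C$ then gives
$uD\mu=(C-\nu m)\mu$. Differentiating $\nu=\frac32w\bar w$,
$L=\varepsilon/(\mu\bar\mu)$ and $a=\frac32\mu\bar w^2$, we obtain
\eqref{eq:g}--\eqref{eq:Da}. In particular $z'=2qz$ and $Dz=-zDg/s$, and so
\[
K_1=-i\bigl(sC+aB+3g(1+L)m\bigr),\qquad K_2=i\mu\bigl(3g\bar B+(1+L)a\bigr).
\]

The Gauss equation implies $\nabla\Theta=-\varepsilon(i\eta\wedge\theta+3w\omega)$.
By~\eqref{eq:structure}, the coefficients of $\eta\wedge\theta$,
$\eta\wedge\bar\theta$ and $\theta\wedge\bar\theta$ in this identity are
\begin{align*}
A'-K_1-iA^2+ig^2m+\tfrac i2|K|^2&=-i\varepsilon(1+\nu),\\
(g\mu)'-K_2-ig\mu(A-\bar A)-\tfrac i2K^2&=\tfrac{3i}2\varepsilon w^2,\\
(g\mu)_1-A_2-iK\re A&=-\tfrac{3i}2\varepsilon zw.
\end{align*}
After division by $-2i\mu$, the second equation is~\eqref{eq:key}. The other two
give
\[
A'=i\bigl(A^2-aB-sC-(1+2g-g^2+(2+4g)L)m\bigr),\qquad
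\bar DA=-gC-a\bar A+2\nu Lm.
\]
Together with~\eqref{eq:a} and~\eqref{eq:Da}, these yield~\eqref{eq:B}
and~\eqref{eq:DB}.

Finally, if $f$ has weight $0$, the coefficient of $\eta\wedge\theta$ in $ddf=0$ is
\[
(f_1)'-(f')_1-iAf_1+ig\bar\mu f_2+\tfrac i2\bar Kf'=0.
\]
This is equivalent to
$(Df)'=D(f')+(iA+isu-2q)Df+ig\bar u\bar Df+\bar af'$. Taking $f=\log m$, and using
$f'=2\rho$ and $u'=-iu(A+a+su+s\bar u)$, we get~\eqref{eq:C}.
\end{proof}

\section{Levi-flatness of austere hypersurfaces}\label{sec:Levi}

In this section we prove Theorem~\ref{th:Levi}. If $zw$ vanishes wherever
$S\neq0$, then $h\leq2$ and $M$ is ruled by Theorem~\ref{th:DDV}. Otherwise there
is a set $\cU$ as in Section~\ref{sec:LC}. By~\eqref{eq:basic} and analyticity, it
suffices to show that $p$ vanishes on $\cU$. We therefore assume that
\emph{$p$ has no zeros on $\cU$} and look for a contradiction, shrinking $\cU$
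when necessary.

\subsection{First reductions}

If $g\equiv0$, then \eqref{eq:key} gives $L=-1$, and \eqref{eq:g} gives $q=0$ and
$B=0$. But then $q'=-p^2-3m\neq0$ by~\eqref{eq:a}. So we may assume that $g$ has no
zeros, and define
\[
\gamma=\frac1g,\qquad t=\frac{1+L}{2g},\qquad Z=sC=G+iF,
\]
with $G$ and $F$ real. Then $s/g=\gamma-2$, $L=2gt-1$, and \eqref{eq:key} says that
$B=-tp+i\rho$. Proposition~\ref{prop:LC} gives
\begin{equation}\label{eq:ode}
\begin{aligned}
\gamma'&=2\gamma(\gamma-2)q,&\qquad t'&=(\gamma-2t)\rho+2(\gamma-2)tq,\\
p'&=p\bigl(\rho+(2-t)q\bigr),& q'&=(t-1)p^2+q\rho+q^2-3(1-g^2)m,\\
&& \rho'&=t^2p^2-\rho^2+4q\rho-G+\Gamma m.
\end{aligned}
\end{equation}
The real part of~\eqref{eq:B} is $-(tp)'=2p(t\rho-\rho-tq)+F$. Therefore
\begin{equation}\label{eq:F}
F=p\bigl((2-\gamma-t)\rho+t(t+4-2\gamma)q\bigr).
\end{equation}

\begin{lemma}
The function $q$ does not vanish identically.
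\end{lemma}

\begin{proof}
Suppose that $q\equiv0$. From $q'=0$ and $p^2=\nu^2m$ we get
\[
t=\frac{4-2g}{1+g},\qquad L=\frac{-4g^2+7g-1}{1+g}.
\]
Since $g'=0$, we have $L'=0$ and so $\rho=0$. Now $Da=D\bar a$ yields
$C=(8-6g+2L)m$, while \eqref{eq:g} yields $uDg=(4-2g)(1-g)m$. By~\eqref{eq:L},
\[
(4-2g)(1-g)\frac{dL}{dg}+L(8-6g+2L)=0.
\]
The left-hand side is a rational function of $g$ with value $4$ at $g=1$ and value
$6$ at $g=2$. Thus $g$ is a constant different from $1$ and $2$. This contradicts
the formula for $uDg$.
\end{proof}

From now on we assume that $q$ has no zeros. We distinguish two cases, according to
whether $g$ and $t$ are functionally dependent.

\subsection{The dependent case}

\begin{proposition}\label{prop:dependent}
The form $dg\wedge dt$ does not vanish identically.
\end{proposition}

\begin{proof}
Suppose it does. As $s'=4sq\neq0$, locally $t$ and $L$ are analytic functions of
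$s$. For a function $f$ of $s$ put $\dot f=4s\,df/ds$, so that $f'=q\dot f$. Let
$v=\dot L/(2L)$. By~\eqref{eq:g}, \eqref{eq:L} and~\eqref{eq:ode},
\begin{equation}\label{eq:dot}
\rho=-vq,\qquad Z=-v(aB+2gt\nu m),\qquad \dot t=(2t-\gamma)v+2(\gamma-2)t.
\end{equation}
In particular $F=v(v+t)pq$, and \eqref{eq:F} becomes
\begin{equation}\label{eq:E1}
v^2-t^2=(\gamma-2)(v-2t),\qquad\text{where } \gamma-2=\frac{2s}{1-s}.
\end{equation}

Next we apply $D$ to $2\bar B=(v-t)a-(v+t)\bar a$ and take imaginary parts. For
functions of $s$ we have
$2sDf=\dot f\,\bigl(t(g-1)p-i(\nu v+2gt)q\bigr)$. Moreover, \eqref{eq:Da}
and~\eqref{eq:DB} give
\[
\im Da=\frac{\nu F}{s},\qquad \im D\bar a=2(v-t+1)pq,\qquad
\im D\bar B=-\frac Fs+(v-t+2)pq.
\]
After dividing by $pq$, the result is
\begin{equation}\label{eq:E2}
t(g-1)\dot v+(\nu v+2gt)\dot t+\nu v(v^2-t^2)+2v(v+t)=2s(v^2-t^2+2v+2).
\end{equation}

We claim that $t$ and $v$ are algebraic over $\C(s)$. Otherwise $\C(s,t,v)$ is the
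function field of the nondegenerate conic~\eqref{eq:E1} over $\C(s)$. It can then
be embedded in $\C(s)((1/t))$ with $v=t+O(1)$. By~\eqref{eq:dot}, both $\dot t$ and
$\dot v$ are $2t^2+O(t)$. So \eqref{eq:E2} reads $8gt^3+O(t^2)=0$, which is absurd.

Hence $t$ and $v$ can be expanded in Puiseux series at $s=0$, where $g=1/2$,
$\nu=3/2$ and $\gamma=2$. Since $v=\dot L/(2L)$, the series $v$ has no pole, and
its constant term $v_0$ is twice the order of $L$. By~\eqref{eq:E1}, $t$ has no
pole either, and its constant term satisfies $t_0^2=v_0^2$. Thus $L=2gt-1$ has no
pole, and $v_0\geq0$. If $v_0>0$, then $L$ vanishes at $s=0$, so that $t_0=1$ and
$v_0=1$. This is incompatible with the constant term of~\eqref{eq:E2}, which is
$2v_0(v_0+t_0)=0$. Therefore $t_0=v_0=0$.

Let $n>0$ be the smaller of the orders of $t$ and $v$. The left-hand side
of~\eqref{eq:E2} has order at least $2n$, and the right-hand side has order $1$.
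So $n\leq1/2$. Now \eqref{eq:E1} shows that $v\sim\pm t$, and \eqref{eq:dot} shows
that $4nt\sim\dot t\sim-2v$. It follows that $v\sim-t$ and $n=1/2$. Consequently
\[
t(g-1)\dot v\sim t^2,\qquad (\nu v+2gt)\dot t\sim-t^2,
\]
and the other terms on the left of~\eqref{eq:E2} are $o(t^2)$. Thus the left-hand
side has order greater than $1$, a contradiction.
\end{proof}

\subsection{The independent case}

We may now assume that the image of $(\gamma,t)\colon\cU\to\R^2$ is open, and that
\[
\Delta=t(1+\gamma)(\gamma-2)(t+\gamma t+\gamma)
\]
has no zeros on $\cU$. Regarding $\gamma,t,p,q,\rho$ as indeterminates, let
$\cO=\C[\gamma,t,\Delta^{-1}]$ and $\cP=\cO[p,q,\rho]$, graded by the degree in
$p,q,\rho$. Inside $\cP$, the symbols $\bar a$ and $\bar B$ stand for the
polynomials $p-iq$ and $-tp-i\rho$. Each element of $\cP$ defines a function on
$\cU$. We always replace $u$ by $a/\nu$ and $m$ by $(p^2+q^2)/\nu^2$, and we note
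that $\cO$ contains
\[
\frac1\nu=\frac{\gamma}{1+\gamma},\qquad \frac g\nu=\frac1{1+\gamma},\qquad
\frac L\nu=\frac{2t-\gamma}{1+\gamma},\qquad
\Bigl(\frac s\nu\Bigr)^{\pm1}=\Bigl(\frac{\gamma-2}{1+\gamma}\Bigr)^{\pm1}.
\]
We will produce homogeneous elements of $\cP$ that vanish on $\cU$, and study them
near $\gamma=0$. This value is never attained on $M$, but the elements of $\cP$
make sense there.

We have $\rho=i(\bar B+tp)$ and $2g\,uDt=-LC+2t(aB+2gt\nu m)$. Thus $uD\rho$ can be
computed from~\eqref{eq:Da} and~\eqref{eq:DB}, and \eqref{eq:C} turns into
\begin{equation}\label{eq:Z}
\begin{aligned}
Z'={}&4qZ+2s\nu m\rho-igu\bar Z-i\bigl(s\bar u+(2-t)a+\bar a+(2t-\gamma)p\bigr)Z\\
&+2i(\gamma-2)tpaB+ism\Lambda,
\end{aligned}
\end{equation}
where
\[
\Lambda=-2\nu(1+t)B-\nu(2+t)\bar a+\bigl((8-2t)L+(t-2)(g-1)\bigr)a+4\nu t^2p.
\]
Once \eqref{eq:F} is substituted, the right-hand sides of~\eqref{eq:ode}
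and~\eqref{eq:Z} belong to $\cP[G]$. They are homogeneous if $G$ is given
degree~$2$.

Compare the imaginary part of~\eqref{eq:Z} with the derivative of~\eqref{eq:F}.
Both expressions for $F'$ are divisible by $p$. The coefficients of $pG$ in them
are $-(2/\nu+2+t-\gamma)$ and $-(2-\gamma-t)$, respectively. Cancelling $p$, we
find
\begin{equation}\label{eq:G}
2(t+1/\nu)\,G=(\gamma-2t)\rho^2+(\text{a quadratic form in the ideal }(p,q)\subset\cP).
\end{equation}
As $t+1/\nu$ is a unit of $\cO$, we can from now on regard $G$ and $Z$ as quadratic
forms in $\cP$.

With this substitution, \eqref{eq:ode} defines a derivation $\partial$ of $\cP$ of
degree $1$, which represents $e_3$. Likewise, $2aD$ is represented by the
derivation $\delta$ of degree $2$ given by
\begin{equation}\label{eq:delta}
\begin{aligned}
\delta\gamma&=2\gamma a\bigl((1+\gamma)B+2t\bar a\bigr),&\quad
\delta t&=\frac\nu s(\gamma-2t)Z+2t(1+\gamma)aB+4t^2a\bar a,\\
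\delta\bar a&=-2a\bar a(2B+\bar a),&
\delta a&=2a\Bigl(\frac\nu sZ+\frac{g-1-2L}{\nu}\,a\bar a\Bigr),
\end{aligned}
\end{equation}
and $\delta\rho=2iaD\bar B+i\delta(tp)$, where $D\bar B\in\cP$ is the right-hand
side of~\eqref{eq:DB}. Both derivations preserve the ideal of elements that vanish
on $\cU$. That ideal contains the cubic form
\[
\Phi=\partial G-(\text{real part of the right-hand side of~\eqref{eq:Z}}).
\]

\begin{lemma}\label{lem:Phi}
Let $P_0=tq^2(\rho-2q)+p^2\bigl((t+2)^2q-4\rho\bigr)$. Then
\[
\Phi\equiv12P_0+\frac{6\gamma}{t}\rho^3\pmod{(\gamma^2,\gamma p,\gamma q)}.
\]
The derivation $\partial$ preserves the ideal $(\gamma)$, and at $\gamma=0$ it is
given by
\begin{equation}\label{eq:ode0}
\begin{aligned}
\partial t&=-2t(\rho+2q),&\quad \partial q&=(t+2)p^2+q\rho+4q^2,\\
\partial p&=p\bigl(\rho+(2-t)q\bigr),& \partial\rho&=(t^2+16)p^2+(4-t)q\rho+(4-6t)q^2.
\end{aligned}
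\end{equation}
\end{lemma}

\begin{proof}
At $\gamma=0$ we have $g/\nu=1$, $s/\nu=-2$ and $L/\nu=2t$. Then \eqref{eq:ode}
gives the stated formulas for $\partial t$, $\partial p$ and $\partial q$. The
remaining expressions in \eqref{eq:ode}, \eqref{eq:F} and~\eqref{eq:Z} reduce to
\begin{align*}
\rho'&=t^2p^2-\rho^2+4q\rho-G+(4-8t)(p^2+q^2),\\
F&=p\bigl((2-t)\rho+t(t+4)q\bigr),\\
F'&=(6-t)qF-(2+t)pG+4tp(tp^2+q\rho)+(8-36t-4t^2)p(p^2+q^2),\\
G'&=(8-t)qG+tpF+4tp^2(\rho-tq)-(p^2+q^2)\bigl((8+4t)\rho+(8t^2-36t)q\bigr).
\end{align*}
The first three lines show that, at $\gamma=0$, equation~\eqref{eq:G} is
\[
G=-\rho^2+tq\rho-2tq^2-(12+8t)p^2.
\]
This yields the formula for $\partial\rho$, and then
\begin{align*}
\partial G={}&(t-8)q\rho^2+(16t-t^2-8)q^2\rho-(4t+6t^2)q^3\\
&+(2t-t^2-56)p^2\rho+(t^3+12t^2+32t-48)p^2q.
\end{align*}
On the other hand, the expression for $G'$ above equals
\[
(t-8)q\rho^2+(4t-t^2-8)q^2\rho+(20t-6t^2)q^3+(2t-t^2-8)p^2\rho+(t^3-16t-96)p^2q.
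\]
The difference is $12P_0$.

Now let $\gamma$ be arbitrary and set $p=q=0$. Then $\partial\gamma$, $\partial p$,
$\partial q$ and the right-hand side of~\eqref{eq:Z} vanish. By~\eqref{eq:G},
$G=\kappa\rho^2$ with
\[
\kappa=\frac{\gamma-2t}{2(t+1/\nu)}=-1+\frac{3\gamma}{2t}+O(\gamma^2).
\]
Since $\partial t=(\gamma-2t)\rho$ and $\partial\rho=-(1+\kappa)\rho^2$, we obtain
\[
\Phi=\bigl((\gamma-2t)\kappa_t-2\kappa(1+\kappa)\bigr)\rho^3
=\bigl(6\gamma/t+O(\gamma^2)\bigr)\rho^3.\qedhere
\]
\end{proof}

In the rest of this section, a zero of a homogeneous polynomial means a complex
projective point $[p:q:\rho]$.

\begin{lemma}\label{lem:fibre}
For $\gamma=0$ and all sufficiently small $t\neq0$, the forms $\partial^j\Phi$,
$0\leq j\leq3$, have no common zero other than $[0:0:1]$.
\end{lemma}

\begin{proof}
We compute in $\C[t,p,q,\rho]$ with the derivation~\eqref{eq:ode0}, which preserves
the ideals $(t)$ and $(p^2)$. Modulo $p^2$ we have
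\[
\partial(tq^2)\equiv4tq^3,\qquad \partial(\rho-2q)\equiv(2-t)q(\rho-2q)-8tq^2.
\]
Hence there are polynomials $N_1$ and $N_2$ such that
\[
P_1:=\partial P_0-(6-t)qP_0=-8t^2q^4-4p^2N_1,\qquad \partial P_1-8qP_1=-4p^2N_2.
\]
At $t=0$ we find
\begin{align*}
P_0&=4p^2(q-\rho),\qquad N_1=2\rho^2-q\rho+2q^2+14p^2,\\
N_2&=\partial N_1+(2\rho-4q)N_1=4\rho^3+5q\rho^2+20q^2\rho+4q^3+p^2(118\rho-8q).
\end{align*}

We claim that $P_0$, $P_1$, $N_2$ and $\partial N_2$ have no common zero at $t=0$.
At a common zero with $p\neq0$ we would have $\rho=q$, $3q^2+14p^2=0$ and
$11q(3q^2+10p^2)=0$, which is impossible. At one with $p=0$ we would have $q\neq0$,
and $r=\rho/q$ would be a root of $4r^3+5r^2+20r+4$. This cubic is strictly
increasing on $\R$ with nonvanishing derivative, so its roots are simple, and they
are different from $\pm2$. Since $\partial r=q(4-r^2)$ at such a point, we get
$\partial N_2\neq0$. This proves the claim.

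By compactness, these four forms have no common zero for small $t$ either. For
such $t$, a common zero of $P_0,\dots,\partial^3P_0$ must therefore have $p=0$. If
$t\neq0$, then $P_1=0$ forces $q=0$.
\end{proof}

To exclude the remaining point we use $\delta$. Let $\cI_j\subset\cP$ be the ideal
generated by the monomials $\gamma^ka^l\bar a^n$ with $2k+l+n\geq j$, and put
\[
\Phi_+=(\delta-\rho^2)\delta(\delta+\rho^2)\Phi,\qquad
\Phi_-=(\delta-2\rho^2)(\delta-\rho^2)\delta\Phi.
\]

\begin{lemma}\label{lem:local}
Modulo $\cI_3$ we have
\[
\Phi\equiv\rho\Bigl(\frac{6\gamma}t\rho^2-3t(a-\bar a)^2-12(a+\bar a)^2\Bigr),\qquad
\Phi_+\equiv-72\rho^7a^2,\qquad \Phi_-\equiv18t\rho^7\bar a^2.
\]
\end{lemma}

\begin{proof}
The first congruence follows from Lemma~\ref{lem:Phi}. Modulo $\cI_1$ we have
$Z\equiv-\rho^2$ and $\nu/s\equiv-1/2$. So \eqref{eq:delta} implies
\[
\delta t+\rho^2t,\ \delta\rho\in\cI_1,\qquad
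\delta a-\rho^2a,\ \delta\bar a\in\cI_2,\qquad \delta\gamma\in\cI_3.
\]
Thus $\delta$ preserves each $\cI_j$. Modulo $\cI_3$, it multiplies each monomial
in the expression for $\Phi$ by $n\rho^2$, where $n$ is the exponent of $a$ minus
that of $t$. We have $n=2$ only for $-12\rho a^2$, and $n=-1$ only for
$-3t\rho\bar a^2$. All other monomials have $n\in\{0,1\}$. The result follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:Levi}]
The homogeneous elements $\Phi,\dots,\partial^3\Phi,\Phi_+,\Phi_-$ of $\cP$ vanish
on $\cU$, where $(p,q,\rho)\neq0$. By the main theorem of elimination theory, the
set of points $(\gamma,t)\in\C^2\setminus\{\Delta=0\}$ over which they have a common
zero is Zariski closed. It contains an open subset of $\R^2$, so it is all of
$\C^2\setminus\{\Delta=0\}$.

Fix $t\neq0$ as in Lemma~\ref{lem:fibre}, and choose common zeros over points
$(\gamma_n,t)$ with $0\neq\gamma_n\to0$. By that lemma they converge to $[0:0:1]$.
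So we can write them as $[p_n:q_n:1]$, and
\[
E_n=|p_n+iq_n|^2+|p_n-iq_n|^2+|\gamma_n|
\]
is positive and tends to $0$. Every element of $\cI_3$ is $O(E_n^{3/2})$ along this
sequence. Lemma~\ref{lem:local}, applied first to $\Phi_\pm$ and then to $\Phi$,
shows that each of the three summands of $E_n$ is $O(E_n^{3/2})$. This is the
desired contradiction.
\end{proof}

\section{Helicoids}\label{sec:helicoids}

The two implications of the Main Theorem are proved in
\S\ref{subsec:construction} and \S\ref{subsec:characterization}, respectively.

\subsection{Construction}\label{subsec:construction}

Every Killing field of $\bar M^2(c)$ is induced by a matrix $T+iQ$, with $T$ real
and skew-adjoint and $Q$ real and self-adjoint. Along $\Sigma$, the two summands
give its tangential and its normal part. Hence the nonzero Killing fields
perpendicular to an open part of $\Sigma$ are precisely the generators $X_Q$ of the
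groups $e^{i\R Q}$ that define the helicoids. The map
$(\tau,x)\mapsto e^{i\tau Q}x$ on $\R\times\Sigma$ is an immersion wherever
$X_Q(x)\neq0$. By a \emph{regular piece} of $\cH_Q$ we mean the image of a connected
open set on which this map is an embedding.

Complex conjugation is an isometry that fixes $\Sigma$ pointwise, acts as $-1$ on
its normal bundle, and sends $e^{i\tau Q}x$ to $e^{-i\tau Q}x$. Near a point
$x\in\Sigma$ with $X_Q(x)\neq0$, it therefore preserves a regular piece and reverses
its unit normal at $x$. Its differential anticommutes with $S_x$, so the spectrum of
$S_x$ is symmetric. (This is the usual argument for weakly reflective
submanifolds~\cite{IST}.) By invariance under the group, all regular pieces are
austere.

Now let $M$ be any hypersurface contained in $\cH_Q$. The set $\cH_Q$ is covered by
$\Sigma$ and countably many compact subsets of regular pieces. By Baire's theorem,
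every nonempty open subset of $M$ contains a regular piece. Hence $M$ is austere on
a dense subset, and so everywhere. This proves one implication of the Main Theorem.

\begin{proposition}\label{prop:congruence}
The helicoids $\cH_Q$ and $\cH_{\tilde Q}$ have congruent regular pieces if and only
if $\tilde Q=\alpha OQO^{-1}+\beta I$ for some real numbers $\alpha\neq0$, $\beta$
and some real matrix $O$ preserving the Hermitian form.
\end{proposition}

\begin{proof}
The condition is clearly sufficient. On a regular piece, $W$ is tangent to the
totally geodesic leaves $e^{i\tau Q}\Sigma$, because these are Lagrangian. So $SW$ is
proportional to $X_Q$, and it is nonzero on a dense set by Theorem~\ref{th:DDV}.
Thus a congruence between regular pieces maps leaves to leaves, and maps $X_Q$ to a
field proportional to $X_{\tilde Q}$ along the piece. The factor is constant, since
both fields are Killing on the piece. The proportionality then holds on
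$\bar M^2(c)$, because a Killing field that vanishes on a hypersurface is zero.

After composing with elements of the two groups, we may assume that the congruence
preserves $\Sigma$. It is then induced by a real matrix $O$, possibly followed by
complex conjugation, which only changes the sign of $X_Q$. The assertion follows.
\end{proof}

The helicoid $\cH_Q$ is foliated by the complex curves
$\zeta\mapsto[e^{\zeta Q}x]$, $[x]\in\Sigma$. These lie in complex lines exactly
when $x$, $Qx$, $Q^2x$ are always linearly dependent, that is, when the minimal
polynomial of $Q$ has degree two. This happens for $k=0$ in $\C P^2$, for $k=0,1$
in~(i), and for $k=0$ in~(iii). By Proposition~\ref{prop:congruence}, we obtain one
ruled austere hypersurface in $\C P^2$ and three noncongruent ones in $\C H^2$.
They must be the four hypersurfaces of Theorem~\ref{th:DDV}, all of which are
therefore helicoids. In particular, (i) with $k=0$ is the bisector
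$\im(z_0\bar z_1)=0$.

\subsection{Characterization}\label{subsec:characterization}

Let $M$ be connected and austere. In view of Theorem~\ref{th:Levi}, one could now
appeal to Bryant's classification~\cite{Br}. We give instead a short direct
argument; compare~\cite[\S4]{Iv} for the foliation by real planes.

\begin{proposition}\label{prop:piece}
Some open subset of $M$ is congruent to a regular piece of a helicoid.
\end{proposition}

\begin{proof}
If $h\leq2$, this has just been shown. Otherwise take $\cU$ as in
Section~\ref{sec:LC}, and rotate the frame so that $w>0$. By
Theorem~\ref{th:Levi} we have $p=0$, and hence $q\neq0$. The real part
of~\eqref{eq:a} gives $\re B=0$. Thus $\mu$, $\psi$, $A$ and $K$ are purely
imaginary.

From $Da+D\bar a=0$ and~\eqref{eq:Da} we see that $C$ is real. Then $Dg$, $DL$ and
$D\rho=iD\bar B$ are purely imaginary, by~\eqref{eq:g}, \eqref{eq:L}
and~\eqref{eq:DB}. Since $Df=\frac{w}{2z}(e_2f+ie_1f)$ in weight $0$, the field
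$e_2$ annihilates $g$, $L$ and $\rho$. Therefore it also annihilates $w$, $z$, $\mu$,
$\psi$, $A$ and $K$.

By Proposition~\ref{prop:LC} and~\eqref{eq:dw}, the forms $\Omega_1=\re\Theta$ and
$\Omega_3=\frac zw\re(\Theta-\psi\bar\theta)$ are multiples of $\theta^2$, while
$\Omega_2$ is a combination of $\theta^1$ and $\eta$. So $\nabla_Ye_2=0$ for
$Y\perp e_2$. As $\psi$ is imaginary, we also have $SY\in\R e_2$ for these $Y$. Hence
$e_2^\perp$ is integrable, and its leaves are totally geodesic in $\bar M^2(c)$. They
are totally real, because they are tangent to $W$ and $JW=-\xi$. After applying an
isometry, one leaf is an open part of $\Sigma$.

Equations~\eqref{eq:structure} now take the form
\[
d\theta^1=-\Omega_2\wedge\eta,\qquad d\eta=\Omega_2\wedge\theta^1,\qquad
d\theta^2=\sigma\wedge\theta^2,
\]
where $\sigma$ is a combination of $\theta^1$ and $\eta$ whose coefficients are
annihilated by $e_2$. It follows that $d\sigma(e_2,\cdot)=0$ and
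$d\sigma\wedge\theta^2=0$, so $\sigma$ is closed. Locally $\sigma=d\log f$, with
$e_2f=0$ and $\theta^2/f$ closed. The flow of $X=fe_2$ preserves the coframe and the
functions $\psi$, $w$, $z$. Hence it preserves the metric, $S$ and $W$.

The unitary frame $(\xi,e_2)$ lifts $\cU$ to the group of holomorphic isometries of
$\bar M^2(c)$. The pullback of the Maurer--Cartan form is determined by the coframe,
$S$ and $W$, so it is invariant under the flow. By the uniqueness theorem for maps
into Lie groups, $X$ is the restriction of an ambient Killing field. This field is
perpendicular to an open part of $\Sigma$, and so $X=X_Q$ for some $Q$.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
We may assume that $M$ contains a regular piece of $\cH_Q$. By analyticity, $X_Q$ is
tangent to all of $M$. The zero set of a nontrivial Killing field has codimension at
least two, so $M^*=\{x\in M:X_Q(x)\neq0\}$ is connected and dense. Again by
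analyticity, the distribution $X_Q^\perp$ on $M^*$ is integrable, and its leaves are
open parts of totally geodesic real planes.

Let $\Sigma_x$ be the plane that contains the leaf through $x\in M^*$. For $y$ near
$x$ we have $\Sigma_y=e^{i\tau Q}\Sigma_x$ for some $\tau$. By connectedness, every
$\Sigma_x$ is a translate of $\Sigma$ under the group, and thus $M^*\subset\cH_Q$.
Finally, a point $x\in M\setminus M^*$ is fixed by the group and is a limit of points
$e^{i\tau_nQ}x_n$ with $x_n\in\Sigma$. Then $x_n\to x$, and so
$x\in\Sigma\subset\cH_Q$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Congruence classes}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
By the Main Theorem and Proposition~\ref{prop:congruence}, we have to classify the
nonscalar self-adjoint operators up to orthogonal conjugation and the changes
$Q\mapsto\alpha Q+\beta I$.

If $c>0$, then $Q$ is diagonalizable, and we move its extreme eigenvalues to $0$
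and~$1$. The only remaining freedom is $k\mapsto1-k$.

If $c<0$, we use the four normal forms of a self-adjoint operator of a Lorentzian
space~\cite[pp.~261--262]{ON}. If $Q$ is diagonalizable, we move its timelike
eigenvalue to $0$, and then rescale an eigenvalue of largest modulus to $1$. This
gives~(i). If $Q$ has nonreal eigenvalues, we move them to $\pm i$, which determines
the real eigenvalue up to sign. This gives~(ii). If $Q$ has a Jordan block of size
two, we move the eigenvalue of that block to $0$ and fix the sign of its nilpotent
part. Positive rescalings and boosts then leave the sign of the other eigenvalue as
the only invariant, which gives~(iii). A Jordan block of size three gives~(iv).
\end{proof}

\subsection{Complete austere hypersurfaces}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Let $M$ be complete, connected and austere. We may assume that $M\subset\cH_Q$ and
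that $M$ contains a regular piece meeting $\Sigma$ in an open subset of $\Sigma$. The
geodesics of $M$ that start in this subset and are tangent to it are geodesics of
$\Sigma$ for all time, by analyticity. Hence $M$ passes through every point of
$\Sigma$.

Suppose that $x\in\Sigma$ is spanned by an eigenvector of $Q$ with eigenvalue $b_0$,
and let $b_1,b_2$ be the other eigenvalues. The flow of $X_Q$ preserves $M$ and fixes
$x$, so it fixes the unit normal there. Its eigenvalues on $T_x\bar M^2(c)$ are
$e^{i\tau(b_j-b_0)}$, $j=1,2$. Therefore $b_0$ is a multiple eigenvalue. This
excludes $\C P^2$, where $Q$ always has a simple eigenvalue. In type~(i) it leaves
only $k=0$, that is, the bisector, which is a properly embedded copy of $\R^3$.

In types (ii), (iii) and (iv), $Q$ has no timelike eigenvector, so the group
$e^{i\R Q}$ has no fixed point in $\C H^2$. By Cartan's fixed point theorem its
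closure is noncompact. Hence it is a closed subgroup isomorphic to $\R$, and it acts
freely and properly. If $y=e^{i\tau Q}x$ with $x\in\Sigma$, then
$y=e^{2i\tau Q}\bar y$. Thus $y$ determines $\tau$ and $x$, and these remain bounded
when $y$ does. So $(\tau,x)\mapsto e^{i\tau Q}x$ is a proper embedding of
$\R\times\R H^2$, and its image is complete.

In all these cases $M\to\cH_Q$ is a local isometry from a complete manifold to a
simply connected one. It is therefore an isometry.
\end{proof}

\end{document}
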